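# Partially Predrawn Crossing Number by Local Replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the partially predrawn crossing number problem, a drawing of a subgraph has to be completed to a drawing of the whole graph with at most $k$ new crossings. Hamm and Hliněný established its fixed-parameter tractability by combining a treewidth reduction, the forbidden minors for partial planarity, and Courcelle's theorem. We give an elementary proof which needs no logic, no list of obstructions, and no earlier algorithm for crossing number or partial planarity. It shows that every large instance contains a disc of bounded size that can be shrunk by exhaustive search.

## 1 Introduction

Deciding whether a graph can be drawn with at most $k$ crossings is NP-hard [7], but fixed-parameter tractable (FPT) in $k$ by a theorem of Grohe [8]. In the *extension* version of this question, a subgraph comes with a drawing that must be kept, and only new crossings count. For $k=0$ this is partial planarity, which Angelini et al. [2] decide in linear time and which Jelínek, Kratochvíl and Rutter [11] characterise by forbidden minors.

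For general $k$, the closest results are the following.

- Hamm and Hliněný [9] introduced the problem and gave an FPT-algorithm. They adapt Grohe's treewidth reduction with the help of [2], encode the predrawing in a 3-connected frame, express the obstructions of [11] in MSO$_2$ logic, and apply Courcelle's theorem.
- Hamm, Klute and Parada [10] extended this scheme to drawings with forbidden crossing patterns.
- Lokshtanov et al. [13] and Colin de Verdière and Hliněný [4] gave algorithms that avoid Courcelle's theorem, but neither treats predrawn subgraphs.

**Contributions.** We give a new proof of the main theorem of [9], without any connectivity assumption.

**Theorem 1.1.** *Partially Predrawn Crossing Number is in FPT when parameterised by the number $k$ of new crossings. A solution, if one exists, can be found in time $f(k)\,n^{O(1)}$ for a computable function $f$.*

By iterative compression [14], we may assume that we have a crossing-free drawing of all but $k+1$ edges. We then repeat two phases until the instance has bounded size.

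I. We find a disc of *bounded size* that contains either many nested discs with short boundaries or a large wall.

II. We list all ways of drawing the contents of this disc and use one exchange lemma to make the disc smaller.

Unlike the reduction in [9], we do not take the middle of a flat wall to be uncrossed. A crossing may be needed there, for instance when a separate component has its cheapest route between two predrawn faces at that spot.

Several ideas are borrowed.

- Replacing a piece by a smaller equivalent one goes back to graph reduction [3]; long thin bands are shortened similarly in [6].
- Keeping one witness for each boundary behaviour is as in [12], and shrinking a wall is as in [8].
- The two orientations of a ring in Section 3.4 correspond to flippability in [9].
- Describing a predrawing by rotations and face incidences follows [2].
- Phase I adapts the extremal argument of Alon, Seymour and Thomas [1].

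The two statements marked (\*) are proved in the Appendix.

## 2 Preliminaries

Graphs may have loops and parallel edges. For a vertex set $U$, a *$U$-bridge* is an edge with both ends in $U$, or a component of $G-U$ together with its edges to $U$. A *lobe at $v$* is a $\{v\}$-bridge containing $v$. A *$w$-wall* is a subdivided $w\times w$ hexagonal grid.

We use three classical results.

- **Menger's theorem in a disc** (see [15]). Let a graph be drawn without crossings in a disc, with vertex sets $A,B$ on disjoint boundary arcs. Either there are $q$ disjoint $A$–$B$ paths, or a simple curve across the disc separates $A$ from $B$ and meets the drawing in fewer than $q$ points, all of them vertices.
- **Whitney's theorem** [5]. A subdivision of a 3-connected planar graph has only one embedding in the sphere, up to reflection.
- **The planar grid theorem** [16]. For an absolute constant $c$, every planar graph of treewidth at least $cw$ contains a $w$-wall.

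### 2.1 Partial graph drawings

The input consists of a graph $G$, a drawing $\mathcal H$ of a subgraph $H$, and an integer $k$. Edges of $H$ are *predrawn*, and the others are *free*. A drawing of $G$ *extends* $\mathcal H$ if its restriction to $H$ is the image of $\mathcal H$ under a homeomorphism. We ask for such a drawing with at most $k$ crossings besides those of $\mathcal H$.

We turn the crossings of $\mathcal H$ into vertices and attach a short predrawn edge to every isolated vertex of $H$. Neither step changes the answer. We may also work on the sphere with orientation-preserving homeomorphisms, since a finished drawing can be reflected and then punctured in the appropriate face of $\mathcal H$.

Our algorithm will declare some edges *uncrossable*. A *solution* is an extension with at most $k$ crossings, none on an uncrossable edge. We tolerate touchings and self-crossings, and count them as crossings; they can be removed at the end.

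### 2.2 Characterising partially predrawn planarity

Every edge has two *darts*, one at each end. A *rotation system* orders the darts at each vertex cyclically, and two consecutive darts form a *corner*. The system is *planar* if it embeds every component in the sphere. This holds exactly if it is planar on every block and no two blocks interleave at a vertex.

The corners of $\mathcal H$ are called *angles*. The faces and angles of $\mathcal H$ are our *constants*. Give each side of each edge a *face variable* and each side of each dart an *angle variable*, subject to the following equations.

1. The two sides that meet in a corner have equal face variables and equal angle variables.
2. The two sides of a free edge, or of a free dart, have equal variables.
3. On predrawn edges and darts, every variable equals the face or angle lying on that side in $\mathcal H$.

A rotation system is *faithful* if it is planar and these equations are solvable. The values of the face variables are called *labels*. The angle equations say just that the predrawn darts at each vertex are ordered as in $\mathcal H$.

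**Lemma 2.1.** *$G$ has a crossing-free drawing extending $\mathcal H$ if and only if it has a faithful rotation system. Each can be computed from the other in polynomial time.*

*Proof.* A drawing clearly yields such a system. Conversely, a component without predrawn edges has a single label, which we may choose freely. Moreover, the incidence graph between the components and the faces of $\mathcal H$ is connected. So, while $G$ is disconnected, two components share a label, and we join them by an auxiliary free edge at corners with this label.

Now embed $G$. The resulting drawing of $H$ has the same boundary walks as $\mathcal H$. Each of its faces is glued from faces of $G$ along free edges, and so has only one label. Hence walks that bound a common face in this drawing also do so in $\mathcal H$. Both drawings have equally many faces by Euler's formula, so they group the walks into faces in the same way. The homeomorphism can now be defined face by face. ∎

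We thus view a solution as a faithful rotation system of a *planarisation* $G^\times$. This graph arises by identifying at most $k$ pairs of interior points of crossable edges, never two predrawn ones.

We will also use a simple fact. If the darts of some lobes at $v$ form an interval, then the two outer sides of this interval lie on the same facial walk, and so they have the same label.

## 3 Algorithm for partially predrawn crossing number

A *compression instance* comes with a set $F$ of at most $k+1$ free edges and a crossing-free drawing $\mathcal D$ of $G-F$ that contains $\mathcal H$. The at most $2k+2$ ends of $F$ are the *terminals*. A *reduction* produces a compression instance with fewer edges, which has a solution if and only if the original one does, and whose solutions can be converted back in FPT time.

**Theorem 3.1.** *Every compression instance with more than $m(k)$ edges has a reduction computable in FPT time, where $m$ is a computable function.*

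### 3.1 Phase I – Locating a small disc

A *disc* is a closed disc on the sphere whose boundary meets $\mathcal D$ only in vertices and in finitely many transversal crossings with edges. Its *length* is the number of these points. Its *size* is the number of edges lying entirely in it.

**Lemma 3.2 (\*).** *For every $w$ there is $t$ such that for every $N$ there is $m$ with the following property; both $t$ and $m$ are computable. If $\mathcal D$ has at least $m$ edges, then we can find in polynomial time*

*(a) $N$ nested discs of length less than $t$ and size at most $m$, whose sizes pairwise differ by more than $2t$; or*

*(b) a disc of size at most $m$ that contains a $w$-wall.*

Since the sizes are bounded, everything we need to know about the contents of these discs can be found by exhaustive search.

### 3.2 Phase II – Exchanging partial solutions

Split $E(G)$ into $X$ and $Y$, with $F\subseteq Y$. Fix a set of *pins* that includes all vertices incident with both parts. Fix also a set of *public* constants that includes all constants occurring in both parts. The other constants are *private*.

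In a solution, a point at which $X$ is crossed by $Y$ is a *port*. At each pin and port, the darts of $X$ form maximal intervals, called *bundles*. If a pin has darts only in $X$, we cut its rotation anywhere to get one bundle. Delete $Y$, give each bundle its own vertex, and attach to this vertex a pendant *plug* in place of the missing darts. Plugs carry no equations. The variables on the two outer sides of the bundles are the *outer variables*.

A *partial solution* on $X$ is any structure of this form that is planar and has solvable equations, whether or not it comes from a solution. Its *trace* records:

- the number of crossings within $X$, the list of bundles with their pins or ports, and which ports are on predrawn edges;
- which plugs lie in a common component, and the cyclic order of the plugs along each face;
- which outer variables are forced to be equal, which are forced to be a constant, and this constant if it is public.

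**Lemma 3.3.** *In a solution, the partial solution on $X$ can be replaced by any partial solution with the same trace. The latter may be on a different edge set with the same pins and public constants.*

*Proof.* The number and the admissibility of the crossings are preserved.

A rotation system with $v$ vertices, $e$ edges, $f$ facial walks and $c$ components is planar exactly if $2c-v+e-f=0$. Both partial solutions are planar and agree on how components and facial walks meet the plugs. They therefore contribute equally to this expression for $G^\times$.

Finally, they impose the same equations on the outer variables, up to renaming private constants. These constants do not occur in $Y$, so the whole system remains solvable. ∎

### 3.3 Phase II – Nested discs

Given a disc, subdivide the edges that cross its boundary, and let $X$ consist of the edges inside. The pins are the boundary vertices and the terminals in the disc. The public constants are those met by the boundary.

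**Lemma 3.4 (\*).** *If the disc has length less than $t$, every solution can be rearranged in polynomial time, keeping its crossings, so that $X$ has $O((t+k)^4)$ bundles.*

**Lemma 3.5.** *If $N$ is sufficiently large in terms of $t$ and $k$, outcome (a) of Lemma 3.2 yields a reduction.*

*Proof.* Number the boundary vertices and arcs of each disc cyclically, and name the public constants by where the boundary meets them. The *type* of a disc records:

- its length, and whether each boundary vertex has predrawn darts inside and whether it has any outside;
- for each terminal, whether it lies outside, in the interior, or at which boundary vertex;
- which arcs lie in the same face of $\mathcal H$, and which are joined within the disc by a curve avoiding $\mathcal H$;
- the set of traces of its partial solutions that obey the bound of Lemma 3.4.

The number of types is bounded by a computable function of $t$ and $k$. So two of the discs, $\Delta'\subset\Delta$, have the same type. Replace the contents of $\Delta$ by those of $\Delta'$. This saves more than the at most $2t$ edges created by subdividing.

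By the first and third items, the same pairs of arcs lie in a common face after the replacement, and likewise for angles. Hence the equations outside $\Delta$ and those inside $\Delta'$ are unchanged. Lemmas 3.4 and 3.3 now convert solutions in both directions. ∎

### 3.4 Phase II – Walls

A wall need not have a short boundary, but it is rigid enough to admit only a few relevant traces. We first remove some pendant parts.

A disc is *trivial* if it contains an edge, has no terminal in its interior, and its boundary meets $\mathcal D$ either nowhere or in just one vertex, which has a predrawn dart outside the disc. Trivial discs can be found in polynomial time by inspecting components and lobes. Deleting the contents of one is a reduction, since a tiny copy can be put back into the correct face or angle of any solution. So assume from now on that there is no trivial disc.

Let $Z$ be the component of $G-F$ that contains the wall. A face of $\mathcal H$ is *special* if it is incident with predrawn edges both of $Z$ and of another component. **There are at most $2k+2$ special faces.** Indeed, suppose a face of $Z$ contains edges of other components. A closed curve just inside its boundary avoids $\mathcal D$. It encloses a terminal, as no disc is trivial, and it lies in the only special face that these edges can share with $Z$.

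A *nest* is a sequence of disjoint cycles, each separating its predecessor from its successor in $\mathcal D$, together with three disjoint paths that meet every cycle, in order, in a subpath. Contracting these subpaths gives a subdivided prism-like grid $K_3\times P$, which is 3-connected. By Whitney's theorem, in any embedding of a nest, its cycles lie on the same sides of each other as in $\mathcal D$, or as in the mirror image of $\mathcal D$.

A *ring* is a nest $C_0,C_1,C_2,C_3$ in $Z$ such that the closed disc bounded by $C_0$ and containing $C_3$ has no terminal. All edges in this disc belong to $Z$. The ring's *annulus* is the closed region between $C_0$ and $C_3$, and its *core* is the open disc inside $C_3$.

Let $X$ be the $V(C_1)$-bridge containing $C_2$; it includes all edges of the core. The pins are the vertices of $X$ on $C_1$. A pin is a *passage* if it has predrawn darts in both $X$ and $Y$.

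A solution *spares* the ring if no edge of the annulus is crossed. Its *orientation* at the ring is $+$ if $C_2$ lies on the same side of $C_1$ as in $\mathcal D$, and $-$ otherwise. A partial solution on $X$ is *regular of orientation $\pm$* if:

- **(R1)** only edges of the core have crossings or ports;
- **(R2)** each pin has one bundle, whose predrawn darts are in the order of $\mathcal H$, starting after those of $Y$ if the pin is a passage;
- **(R3)** the plugs of the pins, and no other plugs, lie on one face, in the cyclic order given by $\mathcal D$ (for $+$) or its reverse (for $-$).

**Lemma 3.6.** *The regular partial solutions fall into at most $g(k)$ computable classes, for a computable $g$, such that the following holds. Every solution sparing the ring can be rearranged, keeping its crossings and orientation, to induce a regular partial solution. This can then be replaced by any other member of its class.*

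*Proof.* *Where the ports are.* In the solution, $C_1$ and $C_3$ lie on opposite sides of the uncrossed cycle $C_2$. The edges of $Y\cap E(Z)$ form a connected graph that contains $C_1$ and avoids $C_2$, so they lie on the side of $C_1$. Every core edge is connected to $C_3$ avoiding $C_2$, so all ports lie on the side of $C_3$.

Thus $Y$ splits in $G^\times$ into two vertex-disjoint parts. One part, $Y_1$, contains $Y\cap E(Z)$ and meets $X$ only in pins. The other, $Y_2$, meets $X$ only in ports.

*Rearranging.* All darts of $X$ at a pin $s$ lie on the same side of $C_1$. Suppose a dart of $Y$ lies between two of them on this side. A cycle of the planarised $X$ through these two darts separates it from $C_1-s$. As $Y_1$ does not cross $X$, this dart belongs to a lobe of $Z$ at $s$ other than the lobe containing $C_1$.

In $\mathcal D$, such a lobe lies within the annulus. It is therefore uncrossed, and it is enclosed by a terminal-free disc of length one. Since this disc is not trivial, $X$ has no predrawn dart at $s$. We can then slide all these lobes past the darts of $X$, without changing any label or the order of the predrawn darts.

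This gives (R2). The cycle $C_1$ determines the order of the plugs, which gives (R3).

*The equations at the pins.* In any regular partial solution, the two outer angle variables of a pin are forced

- to two fixed angles, if the pin is a passage;
- to a single private angle, if only $X$ has predrawn darts there;
- merely to be equal, in all other cases.

The two outer face variables of a pin are forced to two fixed faces at a passage, and to be equal otherwise. By (R3), the facing variables of consecutive pins are equal. This leaves two cases.

**(P1)** *There is a passage.* Then all outer face variables at the pins are forced to constants that depend only on the orientation. For a fixed orientation, the equations of $Y_1$ are thus satisfied regardless of the partial solution. Since $Y_2$ shares only special faces with $X$, it suffices to record the orientation and the part of the trace concerning the ports, with only the special faces public.

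**(P2)** *There is no passage.* Then all outer face variables at the pins are equal. A closed curve through the pins that separates $X$ from $Y\cap E(Z)$ can be pushed off the predrawn edges. Applied to $\mathcal D$, after the same rearrangement, this shows that only one face $a$ can be shared by $X$ and $Y$. It suffices to record the orientation and the part of the trace concerning the ports and one face variable at a pin, with only $a$ public.

In both cases the record involves at most $2k+1$ bundles and a bounded number of public constants. We let it define the class, and the replacement is valid by the argument of Lemma 3.3. ∎

**Lemma 3.7.** *If $w$ is sufficiently large in terms of $k$, outcome (b) of Lemma 3.2 yields a reduction.*

*Proof.* Pass to a large subwall whose perimeter encloses it within the given disc and encloses no terminal. Concentric cycles of this subwall, joined by three of its rows, give $2k+1$ nested rings with disjoint annuli. We leave a large subwall in the innermost core.

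*Step 1: making edges uncrossable.* For each ring and each nonempty class, choose one regular partial solution and mark its at most $2k$ crossed edges. Every solution spares one of the rings. By Lemma 3.6, it can be changed to use one of the chosen partial solutions there. So we may declare all unmarked edges of the innermost core uncrossable.

At most $2k(2k+1)g(k)$ edges are marked. For large $w$, the innermost core therefore contains a large subwall that encloses only uncrossable edges, its perimeter included. In it, choose two rings side by side, each with a hexagon of the wall in its core, so that their eight cycles form one nest. Every solution spares both rings and has the same orientation at both.

*Step 2: removing an edge.* Call an orientation *feasible* for a ring if its $X$ has a crossing-free regular partial solution of this orientation which, in case (P2), allows the label $a$ at the pins. The drawing $\mathcal D$ shows that $+$ is always feasible. If $X$ has no predrawn edge, then reflection gives both orientations, with any label.

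Choose the *first* of our two rings to be one whose $X$ has no predrawn edge, if possible. Failing that, choose one for which $-$ is feasible, if possible. If the hexagon in its core has a free edge, delete this edge. Otherwise, contract one of the hexagon's edges. Either operation preserves the faces of $\mathcal H$, the connectivity of $X$, and whether $X$ has a predrawn edge. The edge was uncrossable, so every solution survives the operation.

Conversely, take a solution of the new instance, with orientation $\sigma$ at both rings. The annuli are unchanged and there are no ports, so we can rearrange it as in Lemma 3.6. If the first $X$ has no predrawn edge, we substitute its original drawing, reflected if $\sigma=-$.

Otherwise, each of the two rings has predrawn edges of $Z$ in both its $X$ and its $Y$. In case (P2), the closed curve through the pins then has predrawn edges on both sides. Its label is thus a shared face, which must be that ring's face $a$.

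The solution therefore shows that $\sigma$ is feasible for the second ring. By our choice, $\sigma$ is feasible for the first ring too. We substitute a partial solution witnessing this. By (P1) or (P2), it accepts the present values at the pins, and its plugs are in the same order. We obtain a solution of the original instance. ∎

### 3.5 Completing the proof

*Proof of Theorem 3.1.* If there is a trivial disc, delete its contents. Otherwise choose, in this order, $w$ by Lemma 3.7, $t$ by Lemma 3.2, $N$ by Lemma 3.5, and $m$ by Lemma 3.2. Put $m(k)=m+k+1$. Apply Lemma 3.2, followed by Lemma 3.5 or 3.7. ∎

*Proof of Theorem 1.1.* Start from $\mathcal H$ and add the free edges one at a time, maintaining a solution. When an edge is added, let $F$ consist of this edge and one free edge from each current crossing. This gives a compression instance.

Apply Theorem 3.1 until at most $m(k)$ edges remain. Then try all planarisations and rotation systems, using Lemma 2.1. If there is no solution, the input has none either. Otherwise convert the solution back and continue. There are $O(n^2)$ reductions in total, each taking FPT time. ∎

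## 4 Conclusion

Besides routine polynomial-time operations, the algorithm needs only exhaustive search in discs of bounded size. The predrawing enters through the local equations of Section 2.2, which treat connected and disconnected inputs alike.

We have not optimised the running time, and we do not address the $c$-planar and simple-drawing variants of [9]. It would be interesting to know whether the $2^{O(k\log k)}n$ bound for the classical problem [13] can be matched in the predrawn setting.

## A Additions to Section 3.1 – Locating a small disc

*Proof of Lemma 3.2.* Let $t\ge1000$ be large in terms of $w$. Call a disc of length $b$ *$M$-heavy* if its size is at least $M(b+1)^{3/2}$. We shrink an $M$-heavy disc by two moves, for as long as one of them gives an $M$-heavy disc.

*Nibbling.* Some edge lying entirely in the disc can be reached from the boundary without meeting $\mathcal D$. This is because the regions next to the edges that leave the disc all touch the boundary. Push a thin finger of the boundary just across such an edge. The size drops by one and the length grows by two.

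*Cutting.* Suppose $b\ge t$, and put $q=\lfloor b/100\rfloor$. Regard the boundary points as vertices, and split them into consecutive sets $A_1,\dots,A_4$, each of size at least $\lfloor b/4\rfloor$. If two opposite sets are not joined by $q$ disjoint paths, cut along the curve given by Menger's theorem.

This gives at most $q+1$ discs, whose sizes add up to the original size. Their lengths satisfy $\sum(b_i+1)\le b+4q+1\le1.05b$ and $b_i+1\le0.77b$. Hence $\sum(b_i+1)^{3/2}<b^{3/2}$, and one of them is $M$-heavy.

Each move decreases the pair (size, length) lexicographically, so the process ends after polynomially many moves. As nibbling then fails, the final disc has size less than $M(b+3)^{3/2}+1$.

Suppose the final length is $b\ge t$. Then there are $q$ disjoint $A_1$–$A_3$ paths and $q$ disjoint $A_2$–$A_4$ paths, and each of the former meets each of the latter. This requires $q^2$ non-isolated vertices, so
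$$q^2\le 2M(b+3)^{3/2}+2b+2 .$$
Thus $b=O(M^2)$, and the size is $O(M^4)$. The unions of one path from each family form a bramble of order at least $q$, so the treewidth is at least $q-1$ [5]. For large $t$, the grid theorem gives a $w$-wall, which is outcome (b).

Now put $M_i=(t+3)^{2i}$. Start with a disc of length zero around all of $\mathcal D$, and run the process for $M=M_N,\dots,M_1$ in turn. Unless we reach outcome (b), the run for $M_i$ ends in a disc of length less than $t$, with size between $M_i$ and $M_i(t+2)^{3/2}+1$. This disc is $M_{i-1}$-heavy, so the next run can start from it. The $N$ discs give outcome (a), and $m=O(M_N^4)$ suffices. ∎

## B Additions to Section 3.3 – Bounding the number of bundles

*Proof of Lemma 3.4.* Colour the edges of $G^\times$ by $X$ and $Y$, and fix the labels. Call a corner *mixed* if its darts differ in colour. Mixed corners occur only in the set $S$ of pins and ports, and $|S|\le s:=t+3k+2$. There are at most $s$ public faces, and the predrawn darts around any vertex change colour at most twice. It suffices to reduce the number of mixed corners to $O(s^4)$.

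We will move monochrome bridges that have one or two attachments and only free darts there. Call them *loose*. All outer sides of a loose bridge have the same label. If the bridge is *blank*, meaning that it has no predrawn edge, it can be relabelled at will. Otherwise its outer label occurs on one of its predrawn edges. Hence:

> (†) A non-blank loose bridge with a private outer label has the same colour as every predrawn edge carrying that label.

*Step 1: within blocks.* By the fact at the end of Section 2.2, the rotation system restricted to a block is faithful, with the same labels. A block with both colours contains two vertices of $S$, so there are at most $s^2$ such blocks.

Let $Q$ be one of them. Let $S_Q$ consist of the vertices of $Q$ that lie in $S$ or separate $Q$ from a vertex of $S$. Then $|S_Q|\le s$. Every $S_Q$-bridge of $Q$ is monochrome, together with everything hanging at its inner vertices.

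Contract the interior of each bridge to a vertex, subdividing the bridges that are single edges. Delete loops, and merge parallel edges that bound a digon. The result is a bipartite plane graph, in which bridge vertices have degree at least 2 and faces have length at least 4. Euler's formula gives
$$\sum_{\text{bridges}}(\deg-2)+\tfrac12\sum_{\text{faces}}(\operatorname{length}-4)=2|S_Q|-4 .$$
So the bridges of degree 2, called *pieces*, are linked by quadrilaterals into $O(s)$ *runs* of consecutive parallel pieces. Only $O(s)$ mixed corners of $Q$ lie outside the runs.

Consider a run between vertices $u$ and $v$. Permuting its pieces preserves planarity. A piece has the same label on both sides unless it has predrawn darts at both $u$ and $v$.

Take out the loose pieces. Cut the remaining sequence into at most five intervals, in each of which the pieces with a predrawn dart at $u$ have one colour, and so do those with a predrawn dart at $v$. If an interval contains both colours, then none of its pieces has predrawn darts at both ends. Its label is then constant, and we sort it stably by colour. This preserves the order of the predrawn darts, and every label that occurred in a gap of the run still does.

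Put the non-blank loose pieces back, with one group for each label, placed in a gap with that label. The blank ones form one further group, which we relabel to fit. Sort each group by colour. By (†), a group with a private label has the colour of the neighbouring non-loose pieces. So the run now has $O(s)$ colour changes, and all blocks together have $O(s^4)$ mixed corners.

*Step 2: merging the blocks.* At a vertex $v$, consider first the blocks having predrawn darts there. Cut the rotation of each of them before every predrawn dart, and concatenate all the resulting segments in the order of $\mathcal H$. The labels match at the junctions. No two blocks interleave, because their predrawn darts did not interleave in the given solution.

A junction can be mixed only if the two consecutive predrawn darts differ in colour, or if the segment between them has a mixed corner. So the count remains $O(s^4)$.

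Every other block at $v$ has a single label there. As in the given solution, this label follows some predrawn dart at $v$, or is the only label at $v$ if there is no such dart. Insert these blocks as intervals, with one group for each label, directly after such a dart (or anywhere, if there is none).

If $v\in S$, at most $s$ of these blocks lead to another vertex of $S$. The others start loose lobes. Again we relabel the blank ones to form a single group, and we sort each group by colour. By (†), this adds only $O(s)$ mixed corners at $v$.

The resulting rotation system is faithful and has $O(s^4)$ mixed corners. ∎
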